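\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\bp}{{\bf p}}

\begin{document}

\title[Critical number of dipolar bright and vortex solitons]{Critical number and shape of quasi-one-dimensional bright and vortex solitons of a dipolar Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From the three-dimensional Gross-Pitaevskii equation, with no ansatz for the wave function, we find how many atoms a fundamental (least-action) soliton of vorticity $l$ can hold in a radially trapped dipolar condensate. As the scattering length $a$ approaches the dipolar length $a_{dd}$ from below, we prove that this critical number diverges as $C_l\,\delta^{-3/2}[a_{dd}\ln(a_{dd}/\delta)]^{1/2}$, where $\delta=a_{dd}-a$. The constant is given exactly by a planar problem. For the bright soliton $0.96<C_0<1.15$, whereas the Gaussian approximation gives $1.42$. The limiting axial profile is also obtained and has finite support. For every $a<a_{dd}$, orbitally stable solitons exist at every atom number below the critical one. The perturbations are arbitrary for bright solitons and preserve the rotational symmetry for vortex solitons.
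\end{abstract}

\maketitle

In a bright matter-wave soliton, attraction between the atoms holds together a wave packet that would otherwise spread. Such solitons have been made from a Bose-Einstein condensate (BEC) in a waveguide \cite{exp}. Because the gas is three-dimensional (3D), they survive only up to a critical number of atoms $N_{\rm crit}$, which is inversely proportional to the magnitude of the negative scattering length \cite{perez}.

In a dipolar BEC (DBEC) polarized along the waveguide, the attraction can come from the dipoles \cite{rpp}. Young-S., Muruganandam and Adhikari \cite{yma} found bright and vortex solitons of the 3D Gross-Pitaevskii (GP) equation for scattering lengths $a$ up to the dipolar length $a_{dd}$, and hence for a repulsive contact interaction. Their phase diagram was obtained numerically for two values of $a_{dd}$ and, for bright solitons, from a Gaussian ansatz. It shows that $N_{\rm crit}$ grows without bound as $a\to a_{dd}$, but the law of this growth was not determined.

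Here we derive this law, with its exact constant, for every vorticity. We also obtain the limiting relation between atom number and chemical potential, and the limiting shape of the solitons. Finally, we prove that stable solitons exist at every point below the phase boundary. All the arguments are analytic.

Later stability diagrams of dipolar solitons were obtained by variational and numerical methods by {\L}akomy {\it et al.} \cite{lakomy} and Edmonds {\it et al.} \cite{edmonds}, and with quantum fluctuations by Schubert {\it et al.} \cite{schubert}. Stable solitons of small norm in a waveguide were constructed rigorously for contact attraction by Bellazzini {\it et al.} \cite{bbjv}. There are related results for a DBEC in a full trap \cite{bj} and under rotation \cite{wu}. An argument that discards the repulsive part of the interaction can reach only atom numbers of order $(a_{dd}-a)^{-1}$. The boundary found here is higher by a diverging factor and, to our knowledge, has not been obtained before.

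We use several known ideas. Letting the transverse profile follow the local line density is the basis of the nonpolynomial Schr\"odinger equation \cite{npse}. The logarithm in the long-wavelength dipolar interaction in a tube is known from \cite{log}. The relation between the least action and the norms of its minimizers was developed in \cite{action}, and our stability proof follows the methods of \cite{stab}. The new step is to control, in the full 3D problem, all short-scale concentration of the density as $a\to a_{dd}$.

We consider $N$ atoms described by the GP equation
\beq\label{gp}
\fl i\frac{\partial\psi}{\partial t}=\Big[-\frac12\nabla^2+\frac{\rho^2}{2}+4\pi a|\psi|^2+\int U_{dd}({\bf r}-{\bf r}')|\psi({\bf r}',t)|^2d{\bf r}'\Big]\psi ,
\eeq
with $\int|\psi|^2d{\bf r}=N$, $U_{dd}({\bf R})=3a_{dd}(1-3\cos^2\theta)/R^3$ and $a_{dd}>0$. Here $\theta$ is measured from the $z$ axis, and lengths are in units of the transverse oscillator length $a_\perp$. The Fourier transform of the total interaction is \cite{cms}
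\beq\label{symbol}
4\pi\Big[-\delta+3a_{dd}\frac{k_z^2}{p^2+k_z^2}\Big],\qquad \delta=a_{dd}-a,
\eeq
where $\bp$ is the transverse wave vector and $p=|\bp|$.

Let $X_0$ be the Hilbert space of functions with $\psi$, $\nabla\psi$ and $\rho\psi$ square integrable. No symmetry is imposed in $X_0$. For $l\ge1$, let $X_l$ be its subspace of functions $e^{il\varphi}v(\rho,z)$, where $\varphi$ is the azimuthal angle. In $X_l$ the linear spectrum begins at $l+1$.

A {\it soliton} is a nonzero solution $e^{-i\mu t}\psi({\bf r})$ with $\psi\in X_l$ and $\nu\equiv l+1-\mu>0$. If $a\ge a_{dd}$, then (\ref{symbol}) is nonnegative, and multiplying the stationary equation by $\psi^*$ and integrating shows that there is no soliton. We therefore take $\delta>0$. A soliton is {\it fundamental} if its action, the energy minus $\mu N$, is least among the solitons in $X_l$ with the same $\mu$. We define $N_{\rm crit}$ as the supremum of the atom numbers of fundamental solitons over all $\nu>0$.

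For a variational study we put
\beq\label{scale}
\fl \zeta=\epsilon z,\qquad u=\sqrt{4\pi\delta}\,\psi,\qquad \cN[u]\equiv\int|u|^2d^2\rho\,d\zeta=4\pi\delta\epsilon N,\qquad \gamma=\frac{3a_{dd}\epsilon^2}{\delta}.
\eeq
For small $\delta/a_{dd}$ we choose $\epsilon$ as the small root of
\beq\label{eps}
\gamma=\frac{2\pi}{\Lambda},\qquad \Lambda=\ln\frac1\epsilon,\qquad\mbox{so that}\quad \frac1{\epsilon^2}\sim\frac{3a_{dd}}{4\pi\delta}\ln\frac{a_{dd}}{\delta}.
\eeq
Otherwise we take $\epsilon=1$. Up to the factor $4\pi\delta\epsilon$, the action is $Q_\nu-P/2$, where
\beqa
\fl Q_\nu[u]=\int\Big[\frac12|\nabla_\perp u|^2+\frac{\epsilon^2}{2}|\partial_\zeta u|^2+\Big(\frac{\rho^2}{2}-l-1+\nu\Big)|u|^2\Big]d^2\rho\,d\zeta,\label{Q}\\
\fl P[u]=\int f^2d^2\rho\,d\zeta-D[f],\qquad D[f]=\gamma\int\frac{k^2|\hat f(\bp,k)|^2}{p^2+\epsilon^2k^2}\frac{d^2p\,dk}{(2\pi)^3},\label{P}
\eeqa
and $f=|u|^2$. The energy, measured from the bottom of the linear spectrum, is $E=Q_0-P/2$.

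The results are expressed through a planar problem. Let $\chi\ge0$ range over functions in the plane with $\int\chi^2=1$, radial if $l\ge1$, for which
\beq
\fl K=\frac12\int\Big(|\nabla\chi|^2+\frac{l^2\chi^2}{\rho^2}\Big),\qquad V=\frac12\int\rho^2\chi^2,\qquad I=\int\chi^4
\eeq
are finite. The quantity $T=K+V-l-1$ is nonnegative. It vanishes for the oscillator mode $\chi_0\propto\rho^le^{-\rho^2/2}$, whose value of $I$ is $I_0=(2l)!/[2^{2l+1}\pi\, l!^2]$. Define
\beq\label{planar}
\cE(n)=\inf_\chi\Big(T-\frac n2I\Big),\qquad b(\nu)=\inf_\chi\frac{2(T+\nu)}{I}.
\eeq
Thus $\cE(n)$ is the energy per atom of a trapped planar attractive gas of norm $n$, and $\cE(n)\ge-\nu$ exactly when $n\le b(\nu)$.

The function $b$ is concave and nondecreasing, with $0\le b\le2\nu/I_0$, so it is Lipschitz continuous. It is positive for $\nu>0$ by the planar Gagliardo-Nirenberg inequality $I\le{\rm const}\times K$. On $[0,b(\nu)]$ the function $\cE$ is finite, concave and upper semicontinuous, hence continuous. Concavity and $\cE(0)=0$ give
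\beq\label{w}
w(n)\equiv n[\nu+\cE(n)]\ge\nu n[1-n/b(\nu)],\qquad 0\le n\le b(\nu).
\eeq
We set
\beqa
\fl S_0(\nu)=2\int_0^{b(\nu)}\sqrt{2w(n)}\,dn=\frac{2\sqrt2}{3}\int_0^\nu\frac{b(s)^{3/2}}{\sqrt{\nu-s}}\,ds,\label{S0}\\
\fl M(\nu)=S_0'(\nu)=\frac{2\sqrt2}{3}\int_0^\nu\frac{(b^{3/2})'(s)}{\sqrt{\nu-s}}\,ds=2\int_0^{b(\nu)}\frac{n\,dn}{\sqrt{2w(n)}}.\label{M}
\eeqa
The second form of (\ref{S0}) follows by writing $\sqrt{\nu+\cE(n)}$ as the integral of $1/(2\sqrt{\nu-s})$ over those $s\in[0,\nu]$ for which $n\le b(s)$. The last form of (\ref{M}) follows from the substitution $n=b(s)$, since $\cE(b(s))=-s$ wherever $b'(s)>0$. The function $M$ is continuous, being the convolution of a locally bounded function with a locally integrable one.

Our results hold for each fixed $l\ge0$.

\medskip\noindent
(I) {\it As $\delta/a_{dd}\to0$, the atom numbers of all fundamental solitons satisfy $4\pi\delta\epsilon N-M(\nu)\to0$, uniformly in $\nu>0$. Consequently, with $a_\perp$ restored,}
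\beq\label{law}
\fl N_{\rm crit}=[C_l+o(1)]\,\frac{a_\perp\sqrt{a_{dd}\ln[a_{dd}/(a_{dd}-a)]}}{(a_{dd}-a)^{3/2}},\qquad C_l=\frac{\sqrt3}{(4\pi)^{3/2}}\max_{\nu>0}M(\nu).
\eeq

\noindent
(II) {\it In the same limit, consider fundamental solitons for which $l+1-\mu$ tends to some $\nu>0$. After axial translations, their line densities $\int|u|^2d^2\rho$ converge to the even function $n_\nu(\zeta)$ given by
\beq\label{profile}
|\zeta|=\int_{n_\nu(\zeta)}^{b(\nu)}\frac{dn}{\sqrt{2w(n)}}
\eeq
and extended by zero. The convergence means that the integrals over every fixed interval converge. The support of $n_\nu$ has length at most $2\pi/\sqrt{I_0}$.}

\medskip\noindent
(III) {\it For every $a<a_{dd}$, fundamental solitons exist for all $\nu>0$, and $0<N_{\rm crit}<\infty$. For every $0<N<N_{\rm crit}$ there is a nonempty set of fundamental solitons with $N$ atoms which is orbitally stable in $X_l$. That is, solutions in $X_l$ starting sufficiently close to this set exist for all times and stay within any prescribed distance of it.}

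\medskip
The mechanism behind (I) and (II) is that the repulsive term $D$ tends to $\int n'^2d\zeta$, where $n$ is the line density. This stiffness takes the place of the axial kinetic energy, and the action becomes $\int[w(n)+n'^2/2]d\zeta$. We now justify this reduction. The letter $c$ denotes positive constants that may change from line to line and, when $\epsilon\to0$, do not depend on $\epsilon$.

First we construct the fundamental solitons at fixed $\epsilon$, $\gamma$ and $\nu$. The form $Q_\nu$ is equivalent to the squared norm of $X_l$, and $Q_\nu\ge\nu\cN$. Moreover, $P\le\int|u|^4\le cQ_\nu^2$. For $u_\lambda(\brho,\zeta)=u(\brho,\zeta/\lambda)$, a change of variable gives
\beq\label{stretch}
\frac{P[u_\lambda]}{\lambda}=\int f^2-\gamma\int\frac{k^2|\hat f|^2}{\lambda^2p^2+\epsilon^2k^2}\frac{d^2p\,dk}{(2\pi)^3},
\eeq
which increases to $\int f^2$ as $\lambda\to\infty$. Hence $P$ takes positive values, and
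\beq\label{S}
S(\nu)=\inf_{u\in X_l,\ P[u]>0}\frac{Q_\nu[u]^2}{2P[u]}
\eeq
is finite and positive. We need the following compactness property.

\medskip\noindent
(C) {\it If $Q_\nu[u_j]\to2S$ and $P[u_j]\to2S$, a subsequence of $u_j$ converges in $X_l$ after axial translations.}

\medskip
To prove it, sum the Sobolev inequality over the slabs $q<\zeta<q+1$, with $q$ an integer. This gives $\|u\|_4^4\le c\|u\|_{H^1}^2\sup_q\|u\|^2_{L^4({\rm slab}\ q)}$. The trap makes the embedding of $X_l$ in $L^4$ of one slab compact. After translations, a subsequence therefore converges weakly and almost everywhere to some $u\ne0$.

Put $r_j=u_j-u$. Then $|r_j|^2\to0$ weakly in $L^2$, and so $ur_j\to0$ strongly in $L^2$. Since $P$ is a bounded quadratic form of $|u|^2\in L^2$, we get the Brezis-Lieb splitting \cite{bl} $P[u_j]=P[u]+P[r_j]+o(1)$. The form $Q_\nu$ splits in the same way. With $\alpha=Q_\nu[u]/2S\in(0,1]$, the inequality $P\le Q_\nu^2/2S$ gives $1\le\alpha^2+(1-\alpha)^2$. Thus $\alpha=1$ and $Q_\nu[r_j]\to0$, which proves (C).

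Any minimizing sequence of (\ref{S}) can be normalized by $Q_\nu=P$, so (C) gives a minimizer. It solves the stationary equation, because the nonlinearity preserves the angular dependence. Every soliton has $Q_\nu=P$ and hence action $Q_\nu/2\ge S$. The fundamental solitons are therefore exactly the functions with $Q_\nu=P=2S(\nu)$.

The function $\sqrt{2S}$ is an infimum of affine functions of $\nu$, so it is concave and continuous for $\nu>0$. Using a fundamental soliton at $\nu_1$, of norm $\cN_1$, as a trial function in (\ref{S}) gives
\beq\label{tangent}
\sqrt{2S(\nu)}\le\sqrt{2S(\nu_1)}+\frac{\cN_1}{\sqrt{2S(\nu_1)}}(\nu-\nu_1).
\eeq

Next we bound $S$ from above as $\epsilon\to0$. Consider a fixed finite sum $f=\sum_jm_j(\zeta)\chi_j(\brho)^2$ with $m_j\in H^1(\mathbb R)$, and let $n=\sum_jm_j$. We claim that
\beq\label{Dup}
\limsup_{\epsilon\to0}D[f]\le\int n'^2d\zeta .
\eeq
Let $\Theta(\bp)^2=\int k^2|\hat f|^2dk/2\pi$. The transform of $\chi_j^2$ is square integrable and differs from $1$ by at most $cp$. Hence $\Theta\in L^2(\mathbb R^2)$ and $\Theta\le\|n'\|_2+cp$. The region $p>1$ contributes $O(1/\Lambda)$ to $D$. So does the region $p<\epsilon$, where we use $k^2/(p^2+\epsilon^2k^2)\le\epsilon^{-2}$. The remaining region contributes at most $\Lambda^{-1}\int_\epsilon^1(\|n'\|_2+cp)^2dp/p$, which proves (\ref{Dup}).

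A first consequence controls very small and very large $\nu$. Take $u=e^{il\varphi}\chi_0(\rho)\xi(\zeta)$, with $\xi$ real, smooth, compactly supported and so wide that $P[u]\ge c$. This is possible at fixed $\epsilon$ by (\ref{stretch}), and uniformly for small $\epsilon$ by (\ref{Dup}).

For $\nu\le1$, use $u_\lambda$ with $\lambda=\nu^{-1/2}$. It has $Q_\nu\le c\nu^{1/2}$ and, by (\ref{stretch}), $P\ge c\nu^{-1/2}$. For $\nu\ge1$, use $\nu^{1/2}u(\nu^{1/2}\brho,\nu^{1/2}\zeta)$. It has $Q_\nu\le c\nu^{1/2}$ and $P=\nu^{1/2}P[u]$. Since a fundamental soliton has $\nu\cN\le Q_\nu=2S$, we obtain
\beq\label{tails}
S(\nu)\le c\min(\nu^{3/2},\nu^{1/2}),\qquad \cN\le c\min(\nu^{1/2},\nu^{-1/2}).
\eeq
In particular, $0<N_{\rm crit}<\infty$ for every $a<a_{dd}$.

For the sharp upper bound, fix $\nu$. Extend $\chi_0$ to a sequence $\chi_0,\chi_1,\ldots$ whose values $(T_j,I_j)$ are dense among all values of $(T,I)$. Put
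\beq
w_J(n)=n\Big[\nu+\min_{0\le j\le J}\Big(T_j-\frac n2I_j\Big)\Big].
\eeq
This function is piecewise quadratic and is positive between two simple zeros, $0$ and $b_J\le2\nu/I_0$. Let $n(\zeta)$ be the even solution of $n'^2=2w_J(n)$ that decreases strictly from $n(0)=b_J$ to zero, extended by zero. It is continuously differentiable and compactly supported, and $\sqrt n$ is Lipschitz continuous.

Let $j(\zeta)$ be a piecewise constant minimizing index, and define
\beq
\fl A=\int n\,(T_{j(\zeta)}+\nu)\,d\zeta,\qquad B=\int n^2I_{j(\zeta)}\,d\zeta,\qquad G=\int n'^2d\zeta=2\int_0^{b_J}\sqrt{2w_J}\,dn .
\eeq
Integrating $n'^2=2w_J$ gives $A-B/2=G/2$. On the support of $n$ we have $n''=\nu+T_j-nI_j$ except at finitely many points. Multiplying by $n$ and integrating gives $A-B=-G$. Thus $A=2G$ and $B=3G$.

Take smooth functions $\eta_j(\zeta)$ with $\sum_j\eta_j^2=1$, and set $u=e^{il\varphi}(n\sum_j\eta_j^2\chi_j^2)^{1/2}$. The Cauchy-Schwarz inequality gives
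\beq
\fl |\nabla_\perp|u||^2\le n\sum_j\eta_j^2|\nabla\chi_j|^2,\qquad |\partial_\zeta u|^2\le\sum_j[(\sqrt n\,\eta_j)']^2\chi_j^2 .
\eeq
Hence $u\in X_l$ and $\limsup Q_\nu\le\int n\sum_j\eta_j^2(T_j+\nu)d\zeta$. By (\ref{Dup}), $\liminf P\ge\int|u|^4-G$. Having let $\epsilon\to0$, we let $\eta_j^2$ tend to the indicator function of the set where $j(\zeta)=j$. This yields $\limsup S\le A^2/[2(B-G)]=G$. As $J\to\infty$, the positive part of $w_J$ decreases to that of $n[\nu+\cE(n)]$. By dominated convergence,
\beq\label{upper}
\limsup_{\epsilon\to0}S(\nu)\le S_0(\nu).
\eeq

Now we turn to the lower bound, which must hold for all wave functions, including thin filaments and narrow axial spikes. Fix $\nu$ and let $u\in X_l$ be any function with $Q_\nu[u]=1$. Then $\|u\|_2$, $\|\nabla_\perp u\|_2$ and $\|\rho u\|_2$ are bounded by $c$.

Choose an even Schwartz function $g\ge0$ with $\int g=1$ and $\hat g$ supported in $[-1,1]$. Then $0\le1-\hat g(k)^2\le c\min(1,k^2)$. We smooth $f=|u|^2$ in the axial direction on the scale $h=\Lambda^{-6}$:
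\beq
\hat F(\bp,k)=\hat g(hk)\hat f(\bp,k),\qquad m(\zeta)=\int F\,d^2\rho .
\eeq
Note that $F\ge0$. We claim that there are numbers $\sigma=\sigma(\epsilon)\to0$, independent of $u$, such that
\beq\label{key}
P[u]\le\int F^2d^2\rho\,d\zeta-(1-\sigma)\int m'^2d\zeta+\sigma .
\eeq

To estimate the attraction lost by smoothing, we compare its multiplier with that of $D/\Lambda$. For small $\epsilon$,
\beq\label{mult}
1-\hat g(hk)^2\le\frac{2\pi}{\Lambda^2}\frac{k^2}{p^2+\epsilon^2k^2}\qquad\mbox{if }p\le\Lambda^4\mbox{ or }|k|\ge\Lambda p .
\eeq
In the first case this follows from
\[
\min(1,h^2k^2)\frac{p^2+\epsilon^2k^2}{k^2}\le h^2p^2+\epsilon^2\le\Lambda^{-4}+\epsilon^2 .
\]
In the second case the right side of (\ref{mult}) is at least $2\pi/(1+\epsilon^2\Lambda^2)>1$.

It remains to treat the region $p>\Lambda^4$, $|k|<\Lambda p$. Let $\Psi(\bp)=\sup_k|\hat f(\bp,k)|$. We apply the Minkowski and Hausdorff-Young inequalities, and then the H\"older and planar Gagliardo-Nirenberg inequalities in each slice. With the norms under the integrals taken in the plane,
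\beqa
\fl \|p\Psi\|_{8/3}\le c\int\|\nabla_\perp f\|_{8/5}\,d\zeta\le c\int\|u\|_8\|\nabla_\perp u\|_2\,d\zeta\nonumber\\
\le c\int\|u\|_2^{1/4}\|\nabla_\perp u\|_2^{7/4}d\zeta\le c .
\eeqa
The integral of $|\hat f|^2$ over the remaining region is therefore at most
\beq
2\Lambda\int_{p>\Lambda^4}p\,\Psi^2d^2p\le2\Lambda\|p\Psi\|_{8/3}^2\Big(\int_{p>\Lambda^4}\frac{d^2p}{p^4}\Big)^{1/4}\le\frac c\Lambda .
\eeq
Together with (\ref{mult}), this gives
\beq\label{loss}
\int f^2\le\int F^2+\frac{D[f]+c}{\Lambda}.
\eeq

To bound $D$ from below, we insert the factor $\hat g(hk)^2\le1$ in (\ref{P}) and keep only the annulus $\epsilon\Lambda^7\le p\le\Lambda^{-10}$. There $\epsilon|k|\le p/\Lambda$ whenever $\hat g(hk)\ne0$. Also $|\hat f(\bp,k)-\hat f(0,k)|\le p\int\rho f\le cp$, so that
\beq
\fl \Big(\int k^2\hat g(hk)^2|\hat f(\bp,k)|^2\frac{dk}{2\pi}\Big)^{1/2}\ge\|m'\|_2-cph^{-3/2}\ge\|m'\|_2-\frac c\Lambda .
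\eeq
Integration over the annulus gives
\beq\label{Dlow}
D[f]\ge\frac{1-17\Lambda^{-1}\ln\Lambda}{1+\Lambda^{-2}}\Big(\|m'\|_2-\frac c\Lambda\Big)_+^2 .
\eeq
Since $(\alpha-\beta)_+^2\ge(1-\beta)\alpha^2-\beta$ for $\alpha\ge0$ and $0\le\beta\le1$, equations (\ref{loss}) and (\ref{Dlow}) prove (\ref{key}).

We can now use the planar problem in each slice. Write $F=m\chi^2$, where the normalized profile $\chi$ depends on $\zeta$. Because $g\ge0$, the Cauchy-Schwarz inequality bounds $|\nabla_\perp\sqrt F|^2$ by the axial smoothing of $|\nabla_\perp|u||^2$. The integrals of the trap and centrifugal terms are unchanged by smoothing. Therefore
\beq\label{slices}
1=Q_\nu[u]\ge\int m\,(T+\nu)\,d\zeta,\qquad \int F^2=\int m^2I\,d\zeta .
\eeq
The function $m$ is smooth, nonzero and tends to zero at infinity. Put $\kappa=b(\nu)/\max m$ and $y=\kappa m$. Then $w(y)\ge0$, and (\ref{planar}), (\ref{key}) and (\ref{slices}) give
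\beqa
\fl \kappa-\frac{\kappa^2}{2}(P[u]-\sigma)\ge\int\Big[w(y)+\frac{1-\sigma}{2}y'^2\Big]d\zeta\nonumber\\
\ge\sqrt{1-\sigma}\int\sqrt{2w(y)}\,|y'|\,d\zeta\ge\sqrt{1-\sigma}\,S_0(\nu).\label{chain}
\eeqa
The last two steps are the Modica-Mortola estimate \cite{modica}: $y$ must rise from zero to $b(\nu)$ and return. If $P[u]>\sigma$, the left side of (\ref{chain}) is at most $1/[2(P[u]-\sigma)]$. Hence $P[u]\le1/(2S_0)+o(1)$, uniformly in $u$. Combining this with (\ref{S}) and (\ref{upper}), we find
\beq\label{limit}
\lim_{\epsilon\to0}S(\nu)=S_0(\nu)\qquad\mbox{for every }\nu>0 .
\eeq

The atom numbers follow by differentiation. The functions $\sqrt{2S}$ are concave, so (\ref{limit}) holds locally uniformly. By (\ref{tangent}), for any fundamental soliton at $\nu$ the number $\cN/\sqrt{2S(\nu)}$ lies between the difference quotients of $\sqrt{2S}$ on $[\nu,\nu+\Delta]$ and on $[\nu-\Delta,\nu]$. We let $\epsilon\to0$ and then $\Delta\to0$. As $S_0$ is positive and continuously differentiable, $\cN\to M(\nu)$ uniformly on compact subsets of $\nu>0$.

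The bound (\ref{tails}) on $\cN$ passes to $M$. It makes the convergence uniform for all $\nu>0$ and shows that $M$ attains its maximum. Thus $4\pi\delta\epsilon N_{\rm crit}\to\max M$, and (\ref{eps}) gives (\ref{law}). This proves (I).

To find the shape of the solitons in (II), let $u$ be the soliton divided by the square root of its value of $Q_\nu$. That value tends to $2S_0$, and $P[u]\to1/(2S_0)$. The left side of (\ref{chain}) is a parabola in $\kappa$ whose maximum tends to $S_0$. Hence $\kappa\to2S_0$, and every member of (\ref{chain}) tends to $S_0$. It follows that $y$ is the smoothed line density of the soliton up to a factor $1+o(1)$. By (I), $\int y\,d\zeta\to M(\nu)$.

Translate so that $y(0)=b(\nu)$. The functions $y$ are bounded in $H^1(\mathbb R)$, so along a subsequence they converge weakly and locally uniformly to some $y_*$. By lower semicontinuity, $\int[w(y_*)+y_*'^2/2]d\zeta\le S_0$. Both steps of the Modica-Mortola estimate are then equalities. This means that $|y_*'|=\sqrt{2w(y_*)}$ almost everywhere and that $y_*$ is monotone on each half-line.

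Since $w>0$ on $(0,b(\nu))$, the function $y_*$ consists of the two flanks (\ref{profile}), possibly separated by a plateau of height $b(\nu)$. By (\ref{M}), the flanks already have norm $M(\nu)$. Fatou's lemma therefore excludes the plateau, and $y_*=n_\nu$. As the norms converge too, $y\to n_\nu$ in $L^1$, along the whole family. Since $h\to0$, removing the smoothing does not change the limiting integral over a fixed interval. Finally, (\ref{w}) bounds the half-length of the support by $\pi\sqrt{b(\nu)/2\nu}\le\pi/\sqrt{I_0}$. This proves (II).

Next we estimate the constants $C_l$. Put $\omega=l+1$, $x=\nu/\omega$ and $\tau=x(2-x)=1-\mu^2/\omega^2$. Let $n_c=\inf2K/I$ be the planar collapse threshold, and let $n_G=\omega/I_0$ be the value of $2K/I$ for $\chi_0$. Optimizing the width of $\chi$ in (\ref{planar}) gives
\beq\label{width}
b=\inf_\chi\frac{2K}{I}\Big(1-\frac{\mu^2}{4KV}\Big),\qquad 0\le x\le1,
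\eeq
and $b=n_c$ for $x\ge1$. In particular, $M$ decreases for $x\ge1$. Applying $T\ge0$ to all widths gives $4KV\ge\omega^2$, with equality for $\chi_0$. Hence, for $x\le1$,
\beq\label{bb}
n_c\tau\le b\le n_G\tau .
\eeq

By (\ref{width}), $b$ is concave as a function of $\tau$. So $b(s)\ge b(\nu)\tau(s)/\tau(\nu)$ for $0\le s\le\nu\le\omega$, with equality at both ends. The kernel $(\nu-s)^{-1/2}$ in (\ref{M}) increases with $s$. An integration by parts then shows that replacing $b(s)$ by this chord can only increase $M(\nu)$. Using (\ref{bb}), we get
\beqa
\fl \sqrt\omega\,M\le2\sqrt2\,n_G^{3/2}\,x\int_0^1\sqrt{\frac{v}{1-v}}\,\sqrt{2-xv}\,(1-xv)\,dv\nonumber\\
\le2\pi n_G^{3/2}\Big(x-\frac{15}{16}x^2+\frac5{32}x^3\Big),\label{Mup}
\eeqa
where the last step uses $\sqrt{2-xv}\le\sqrt2(1-xv/4)$. On $[0,1]$ the cubic has its maximum at $x=2-\sqrt{28/15}$, where it is smaller than $0.297$.

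For a lower bound we invert the Abel integral (\ref{M}):
\beq\label{abel}
\int_0^\nu\frac{M(s)\,ds}{\sqrt{\nu-s}}=\frac{2\sqrt2\,\pi}{3}\,b(\nu)^{3/2}.
\eeq
Take $\nu=3\omega/4$, so that $b\ge15n_c/16$. For $s/\omega\ge0.39$ we bound $M$ by its maximum. For $s/\omega\le0.39$ we use (\ref{Mup}), in which the cubic is at most $x-7x^2/8$. The two elementary integrals are
\beq
\int_{0.39}^{0.75}\frac{dx}{\sqrt{0.75-x}}=1.2,\qquad \int_0^{0.39}\frac{x-7x^2/8}{\sqrt{0.75-x}}\,dx<0.0843 .
\eeq
Equations (\ref{law}), (\ref{Mup}) and (\ref{abel}) now give
\beq\label{Cbounds}
\fl 3.88\Big(\frac{n_c}{4\pi}\Big)^{3/2}-0.765\Big(\frac{n_G}{4\pi}\Big)^{3/2}\le\sqrt{l+1}\,C_l\le3.233\Big(\frac{n_G}{4\pi}\Big)^{3/2}.
\eeq
The threshold $n_c$ is half the squared $L^2$ norm of the ground state of vorticity $l$ of $\nabla^2R-R+|R|^2R=0$ in the plane \cite{weinstein,fibich}. Its published numerical values lead to table \ref{tab}. In the limit, the unit vortex holds about five to seven times as many atoms as the bright soliton.

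\begin{table}
\caption{\label{tab}Bounds (\ref{Cbounds}) on the constant in (\ref{law}), and its leading-order value in the Gaussian approximation. The values of $n_c$ are from the literature \cite{weinstein,fibich} and enter only the lower bounds.}
\centering
\begin{tabular}{cccccc}
\hline
soliton & $n_c$ & $n_G$ & lower bound & upper bound & Gaussian\\
\hline
bright ($l=0$) & 5.85 & $2\pi$ & 0.96 & 1.15 & 1.42\\
vortex ($l=1$) & 24.1 & $8\pi$ & 5.7 & 6.5 & --\\
\hline
\end{tabular}
\end{table}

For comparison only, we evaluate the Gaussian energy of \cite{yma} to leading order in the same limit. With widths $w_\rho$ and $w_z$, the energy per atom becomes
\beq
\fl \frac{1-v}{2w_\rho^2}+\frac{w_\rho^2}{2}+\beta v^3,\qquad v=\frac{2N\delta}{\sqrt{2\pi}\,w_z},\qquad \beta=\frac{3\pi a_{dd}\Lambda}{4N^2\delta^3}.
\eeq
Minimizing over $w_\rho$ leaves $\sqrt{1-v}+\beta v^3$, whose local minimum disappears at $v=4/5$. This gives the form (\ref{law}) with the constant $6\sqrt\pi/5^{5/4}\approx1.42$. The Gaussian ansatz thus has the right exponents, but by (\ref{Cbounds}) its constant is too large by at least $24\%$.

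Finally, we prove the stability statement in (III), for any fixed $a<a_{dd}$. We use the standard local theory for a nonnegative quadratic potential \cite{cazenave}. For data in $X_0$, equation (\ref{gp}) has a unique solution that is continuous in $X_0$, conserves atom number and energy, and exists as long as its norm stays bounded. The theory applies because (\ref{symbol}) is bounded, which makes the nonlinearity Lipschitz continuous from bounded sets of $L^4$ to $L^{4/3}$. By uniqueness, the flow preserves $X_l$.

Let $0<N<N_{\rm crit}$ and $\cN_*=4\pi\delta\epsilon N$. There is a fundamental soliton, at some $\nu_1$, with norm $\cN_1>\cN_*$. Consider
\beq
\Phi(\nu)=S(\nu)-\nu\cN_*,\qquad 0\le\nu\le\nu_1,\qquad \Phi(0)=0 .
\eeq
By (\ref{tails}), $\Phi$ is continuous at zero and negative for small $\nu>0$. By (\ref{tangent}), $\Phi(\nu)<\Phi(\nu_1)$ just below $\nu_1$. Its minimum $\Phi_*$ is therefore attained on a compact subset $Z$ of $(0,\nu_1)$.

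Let $\cG$ be the set of all fundamental solitons with $\nu\in Z$. For one of them, of norm $\cN$, the square of (\ref{tangent}) gives
\[
0\le\Phi(\nu+\Delta)-\Phi(\nu)\le(\cN-\cN_*)\Delta+c\Delta^2
\]
for small $\Delta$ of either sign. So every member of $\cG$ has norm $\cN_*$ and energy $\Phi_*$. The set $\cG$ is bounded in $X_l$ and contains all axial translates and phase multiples of its members.

For $u\ne0$ define $\nu[u]=(P[u]-Q_0[u])/\cN[u]$, so that $Q_{\nu[u]}[u]=P[u]$. This functional is uniformly continuous near $\cG$ and takes values in $Z$ on $\cG$. For small $r$ it therefore maps the closed $r$-neighbourhood of $\cG$ into a compact subset of $(0,\nu_1)$. In that neighbourhood, (\ref{S}) gives
\beq\label{barrier}
E[u]+\nu[u]\,\cN[u]=\frac12Q_{\nu[u]}[u]=\frac12P[u]\ge S(\nu[u]).
\eeq
In particular, the members of $\cG$ are local minimizers of the energy at fixed atom number.

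Suppose that a sequence of solutions, with initial data approaching $\cG$, reaches the distance $r$ from $\cG$, at states $u_j$. By conservation, $\cN[u_j]\to\cN_*$ and $E[u_j]\to\Phi_*$. Along a subsequence, $\nu[u_j]\to\bar\nu\in(0,\nu_1)$. Then (\ref{barrier}) gives $\Phi_*\ge\Phi(\bar\nu)$, so $\bar\nu\in Z$. It also gives $Q_{\bar\nu}[u_j]\to2S(\bar\nu)$ and $P[u_j]\to2S(\bar\nu)$. By (C), translates of a subsequence converge to a member of $\cG$, which contradicts the distance $r$. Solutions starting close enough to $\cG$ thus remain within $r$ of it. They are bounded and hence global, which completes the proof of (III).

The scope of these results should be noted. The upper limit (\ref{law}) concerns fundamental solitons, and we do not exclude other stationary states, such as soliton molecules, with more atoms. For $l\ge1$ we allow only perturbations in $X_l$, the sector selected by the centrifugal term in \cite{yma}. Azimuthal splitting, known for trapped attractive vortices \cite{split}, is not addressed. We give no rate for the $o(1)$ in (\ref{law}), and we expect the convergence to be logarithmically slow. Quantum fluctuations \cite{schubert}, which are absent from (\ref{gp}), become important in a real gas when $a$ is very close to $a_{dd}$.

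To conclude, we obtained the exact asymptotic phase boundary of fundamental bright and vortex solitons of a DBEC as $a\to a_{dd}$, and proved that stable solitons exist everywhere below the boundary for all $a<a_{dd}$. Near $a_{dd}$ the soliton is supported axially by dipolar stiffness, and its limiting line density has finite support. Its critical number exceeds that of a contact gas with the same net attraction by a factor of order $[(a_{dd}/\delta)\ln(a_{dd}/\delta)]^{1/2}$. Through (\ref{M}), a numerical solution of the planar problem alone would fix the constants $C_l$ to any desired accuracy.

\end{document}
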